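\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Surv}{\mathcal{S}}
\newcommand{\ProbS}{\Prob^{\Surv}}
\newcommand{\ES}{\E^{\Surv}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\uu}{\mathrm{u}}
\newcommand{\vv}{\mathrm{v}}
\newcommand{\ww}{\mathrm{w}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\distto}{\xrightarrow{\mathrm{d}}}
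\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{A short proof of the trichotomy for the two urn model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kolesko and Sava-Huss found a trichotomy for the number $B_j(n)$ of balls of color $j$ added during the first $n$ draws from two alternating urns. We give a short proof that uses neither a functional limit theorem nor the central limit theory of Crump-Mode-Jagers processes. It rests on the observation that, given all replacement vectors, $B_j(n)$ is the value of a piecewise linear function plus the error of a single sample without replacement. The proof allows any Jordan structure of the mean replacement matrix and needs two moments instead of $2+\delta$. It also shows that the original statement must be corrected in one case: if $\rho$ is the dominant eigenvalue and $-\sqrt\rho$ is the only critical eigenvalue that contributes, then the periodic scaling function has zeros.
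\end{abstract}

\section{Introduction}

\textbf{Background on urns and branching processes.}
The fluctuations of a generalized P\'olya urn depend on whether the real part of the second eigenvalue of its mean replacement matrix lies below, at, or above half of the dominant eigenvalue $\rho$. Janson \cite{Janson04} gives a thorough account, based on the embedding of Athreya and Karlin \cite{AK} into a continuous time branching process. For multitype Galton-Watson processes one compares moduli of eigenvalues with $\sqrt\rho$ instead. This goes back to Kesten and Stigum \cite{KS2}, and Asmussen and Keiding \cite{AsK} developed a martingale approach. Analogous results for Crump-Mode-Jagers (CMJ) processes are proved in \cite{Janson18,IKM} for one type and in \cite{KSHchar,KKM} for finitely many types.

\textbf{The model and our contribution.}
The following model is due to Kolesko and Sava-Huss \cite{KSH}. There are $J\ge2$ colors, and $L$ is a random $J\times J$ matrix with nonnegative integer entries, independent columns $L^{(i)}=(L^{(i,1)},\dots,L^{(i,J)})^\top$ and mean $A=\E L$. At the start one urn holds a single ball of a given color and a second urn is empty. Balls are drawn from the first urn uniformly and without replacement. For each drawn ball of color $i$, an independent copy of $L^{(i)}$ specifies how many balls of each color are put into the other urn. Whenever the urn we draw from is empty, the two urns swap roles. Let $B_j(n)$ be the number of balls of color $j\in[J]=\{1,\dots,J\}$, the initial ball included, that have entered the urns after $n$ draws. Let $\Surv$ be the event that the balls never run out, and $\ProbS=\Prob(\,\cdot\mid\Surv)$. Our aim is a short, self-contained proof of the main result of \cite{KSH}, which describes the fluctuations of $B_j(n)$ under $\ProbS$.

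\paragraph{Assumptions.} The following conditions are in force throughout.
\begin{enumerate}[(GW1)]\setlength\itemsep{0em}
\item The spectral radius $\rho$ of $A$ is larger than $1$.
\item Some power of $A$ has only positive entries (positive regularity).
\item The entries of $L$ have finite second moments.
\end{enumerate}
Write $\one=(1,\dots,1)$ and let $\ee_1,\dots,\ee_J$ be the standard column vectors. Let $\uu$ be the positive vector with $A\uu=\rho\uu$ and $\one\uu=1$. We fix a color $j$ and put
$$\ww=\ee_j^\top A-\rho\uu_j\one,\qquad\text{so that }\ww\uu=0.$$
The spectrum $\sigma_A$ splits into the sets $\sigma_A^1,\sigma_A^2,\sigma_A^3$ of eigenvalues with modulus larger than, equal to and smaller than $\sqrt\rho$. Let $\gamma<\rho$ be the largest modulus in $\sigma_A\setminus\{\rho\}$ and let $\Gamma$ be the set of eigenvalues of modulus $\gamma$. A simple eigenvalue $\lambda$ has a column eigenvector $\uu^\lambda$ and a row eigenvector $\vv^\lambda$ with $\vv^\lambda\uu^\lambda=1$. We call it \emph{active} if
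$$\ww\uu^\lambda\ne0\qquad\text{and}\qquad\Var[\vv^\lambda L\ee_i]>0\ \text{ for some }i\in[J].$$
Logarithms and powers of complex numbers refer to the principal branch. Finally, with the Kesten-Stigum limit $W$ recalled in \eqref{eq:KS} below, we define on $\Surv$
$$X=\log_\rho\frac{W}{\rho-1}\qquad\text{and}\qquad T_n=\log_\rho n-X.$$

\begin{theorem}\label{thm:main}
Assume (GW1)-(GW3) and let all $\lambda\in\Gamma$ be simple. Under $\ProbS$ the following holds as $n\to\infty$.
\begin{enumerate}[i)]
\item If $\gamma>\sqrt\rho$, there are continuous $1$-periodic functions $f_\lambda:\R\to\C$ and random variables $X_\lambda$ with
$$B_j(n)=\rho\uu_jn+\sum_{\lambda\in\Gamma}n^{\log_\rho\lambda}f_\lambda(T_n)X_\lambda+o_\Prob\big(n^{\log_\rho\gamma}\big).$$
\item Let $\gamma=\sqrt\rho$ and let $\sigma_A^2$ contain an active eigenvalue. Unless $-\sqrt\rho$ is the only such eigenvalue, there is a continuous $1$-periodic function $\Psi:\R\to(0,\infty)$ with
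\begin{equation}\label{eq:critical}
\frac{B_j(n)-\rho\uu_jn}{\sqrt{n\log_\rho n}\ \Psi(T_n)}\distto\cN(0,1).
\end{equation}
If $-\sqrt\rho$ is the only one, no such positive $\Psi$ exists, even if $X$ is replaced by another random variable. Instead there is a continuous $1$-periodic $\Psi\ge0$ with zero set $\frac12+\Z$ such that \eqref{eq:critical} holds along every sequence of $n$ on which $1/\Psi(T_n)$ is bounded in probability. This includes the full sequence if $W$ has no atom in $(0,\infty)$.
\item If $\gamma<\sqrt\rho$ and $\sigma_A^3$ contains an active eigenvalue, there is a continuous $1$-periodic function $\Psi:\R\to(0,\infty)$ with
$$\frac{B_j(n)-\rho\uu_jn}{\sqrt n\ \Psi(T_n)}\distto\cN(0,1).$$
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.2]{KSH} with two changes. First, the moment of order $2+\delta$ assumed there is not needed. Second, \cite{KSH} asserts ii) with a positive $\Psi$ in the exceptional case as well, and Appendix \ref{app:A} shows that this is false. The gap is in the proof of \cite[Proposition 4.5]{KSH}, where eigenvalues of modulus $\sqrt\rho$ are taken to be non-real. Thus we obtain the original statement in every case in which it is true. Theorem \ref{thm:general} does the same for the more general \cite[Theorem 4.9]{KSH}, which allows Jordan blocks and has a random centering.

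The proof in \cite{KSH}, the only earlier one that we know, writes $B_j(n)$ as a CMJ process evaluated at a stopping time. It starts from the central limit theorem of \cite{KSHchar}, adds tightness in the Skorokhod space by means of higher moment estimates, proves that the limit process is continuous, and then changes time. We condition instead on all replacement vectors. What remains random is one sample without replacement, and the conditional mean of $B_j(n)$ is a linear interpolation between two generations. The oscillation of such an interpolation is controlled by a few of its values. So a variance bound is enough to replace the random time by one that is known at an early generation, and then a telescoping sum gives the characteristic function. The only fact about branching processes that we quote is the Kesten-Stigum law of large numbers.

Several ingredients are borrowed. The Galton-Watson embedding, the times $t_n$, the centering $F$ and the comparison of slopes in the proof of Theorem \ref{thm:general} come from \cite{KSH}. Expanding in martingale differences is classical \cite{AsK}, and our kernel $G_r$ is a variant of the one used in \cite{KSHchar,KSH}. Lemma \ref{lem:hajek} is a form of the Erd\H{o}s-R\'enyi theorem \cite{ER}, proved by H\'ajek's coupling \cite{Hajek}. Lemma \ref{lem:clt} follows the usual Lindeberg-L\'evy argument. Approximating a random index by one that is determined early is an old device for random sums, in the spirit of \cite{Renyi,BHR}.

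\textbf{Structure of the paper.} Section \ref{sec:prelim} collects notation. Section \ref{sec:embed} separates the sampling error from the branching process, and Section \ref{sec:main} proves the limit theorems. Appendix \ref{app:A} treats the exceptional case, and Appendix \ref{app:B} contains the lemma on sampling.

\section{Preliminaries}\label{sec:prelim}

We write $\{t\}=t-\fl t$, $\|\cdot\|$ for the Euclidean norm of a vector or matrix, and $\ES$ for the expectation under $\ProbS$. The symbols $O_\Prob$ and $o_\Prob$ refer to $\ProbS$. In pathwise estimates the implied constants may be random.

\textbf{Multitype branching processes.}
Let $(Z_k)_{k\ge0}$ be the Galton-Watson process with offspring matrix $L$ and one ancestor. That is, given $\cA_k=\sigma(Z_0,\dots,Z_k)$, the column vector $Z_{k+1}$ is a sum of independent vectors, $Z_{k,i}$ of which are distributed as $L^{(i)}$. The Kesten-Stigum theorem \cite{KS1} (see also \cite[Section V.6]{AN}) states that under (GW1)-(GW3) there is a random variable $W$ with $\Prob(W>0)>0$ such that, almost surely,
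\begin{equation}\label{eq:KS}
\rho^{-k}Z_k\to W\uu\qquad\text{and}\qquad\{W>0\}=\{Z_k\ne0\text{ for all }k\ge0\}.
\end{equation}
In particular $W_k=\rho^{-k}\one Z_k$ tends to $W$. Put $Z_k=0$ for $k<0$ and $\Delta_k=Z_k-AZ_{k-1}$. Then $\Delta_0=Z_0$, and $\Delta_1,\Delta_2,\dots$ are martingale differences. Since $\|A^k\|=O(\rho^k)$, we have
\begin{equation}\label{eq:Delta}
Z_r=\sum_{0\le k\le r}A^{r-k}\Delta_k,\qquad\E\|\Delta_k\|^2=O(\rho^k),\qquad\E\Big[\sup_kW_k\Big]<\infty.
\end{equation}
For the last claim, note that $\sup_kW_k$ is at most a constant times $\sum_k\rho^{-k}\|\Delta_k\|$.

\textbf{Covariances.}
Let $\Sigma_i=\Cov[L^{(i)}]$ and $\Sigma=\sum_i\uu_i\Sigma_i$, and let $\Pi$ be the orthogonal projection onto the range of $\Sigma$. For a complex row vector $a$ set
$$\|a\|_\Sigma^2=a\Sigma a^*=\sum_i\uu_i\Var[aL\ee_i].$$
Then $\|a\|_\Sigma=\|a\Pi\|_\Sigma$ is comparable to $\|a\Pi\|$. As all $\uu_i$ are positive, $\Pi(L-A)=L-A$ almost surely. Hence $\Pi\Delta_k=\Delta_k$ for $k\ge1$.

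\textbf{Spectral decomposition.}
Let $\pi_\lambda$ be the spectral projections of $A$, let $N_\lambda=(A-\lambda I)\pi_\lambda$ be its nilpotent parts, and let $\pi^{(i)}=\sum_{\lambda\in\sigma_A^i}\pi_\lambda$, which is a real matrix. The matrices $N_\lambda^l\pi_\lambda$, with $\lambda\in\sigma_A$ and $l\ge0$, span the same space as the powers of $A$. For simple $\lambda$ we have $\pi_\lambda=\uu^\lambda\vv^\lambda$, so $\lambda$ is active if and only if $\|\ww\pi_\lambda\|_\Sigma>0$. We fix $1<\beta<\sqrt\rho<\alpha$ such that $|\lambda|>\alpha$ on $\sigma_A^1$ and $|\lambda|<\beta$ on $\sigma_A^3$.

\textbf{Interpolated powers.}
For $|\lambda|>1$ the function
$$p_\lambda(t)=\int_{-\infty}^t\lambda^{\fl s}\,ds=\big(\{t\}+(\lambda-1)^{-1}\big)\lambda^{\fl t}$$
is continuous and satisfies $p_\lambda(t+1)=\lambda p_\lambda(t)$. We abbreviate $p=p_\rho$. The same formula defines an operator $p_A(t)$ on the range of $\pi^{(1)}+\pi^{(2)}$, and negative powers of $A$ are always taken on this space. The function $h(x)=\fl x+\frac{\rho^{\{x\}}-1}{\rho-1}$ is an increasing homeomorphism of $\R$ with $h(x+1)=h(x)+1$ and $p(h(x))=\rho^x/(\rho-1)$.

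\section{The urn model as a sample from the branching process}\label{sec:embed}

Take independent vectors $L^{(i)}_r$, $i\in[J]$, $r\ge1$, with $L^{(i)}_r$ distributed as $L^{(i)}$, and let $\cL$ be the $\sigma$-field they generate. The $r$-th ball of color $i$ to enter the urns carries the vector $L^{(i)}_r$, which is used when that ball is drawn. Generation $0$ is the initial ball, and generation $k+1$ consists of the balls added while generation $k$ is drawn. The compositions $Z_k$ of the generations form the Galton-Watson process of Section \ref{sec:prelim}, and $\Surv=\{W>0\}$ almost surely. Let
$$C(t)=\int_{-\infty}^tZ_{\fl s}\,ds=\sum_{k<\fl t}Z_k+\{t\}Z_{\fl t}.$$
The balls of color $i$ in generation $k$ carry the vectors $L^{(i)}_r$ with $C_i(k)<r\le C_i(k+1)$. Hence all $Z_k$ are $\cL$-measurable, and given $\cL$ each generation is drawn in uniformly random order.

On $\Surv$ define the $\cL$-measurable time $\tau_n$ by $\one C(\tau_n)=n$. Write $K=\fl{\tau_n}$, $\theta=\{\tau_n\}$ and $N=\one Z_K$. The first $n$ draws use up generations $0,\dots,K-1$ and a uniform sample of $\theta N$ of the $N$ balls in generation $K$. For a ball $b$ of generation $K$, let $y_b$ be the $j$-th entry of its vector minus the average $Z_{K+1,j}/N$ of these entries. If $R_n$ denotes the sum of the $y_b$ over the sample, then
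\begin{equation}\label{eq:split}
B_j(n)=C_j(\tau_n+1)+R_n.
\end{equation}

\textbf{Localization of the random times.}
Put $t_n=h(T_n)$, so that $Wp(t_n)=n$ and $|t_n-\log_\rho n|\le|X|+1$. The slope of $\log p$ is at least $(\rho-1)/\rho$. Therefore, on $\Surv$ and for any real sequence $(x_n)$,
\begin{equation}\label{eq:loc}
Wp(x_n)\sim n\qquad\text{implies}\qquad x_n-t_n\to0.
\end{equation}
By \eqref{eq:KS} we have $\one C(t)\sim Wp(t)$, and so $\tau_n-t_n\to0$ almost surely on $\Surv$.

The variance of $R_n$ is described by the continuous $1$-periodic function
$$\psi_0(t)=\eta\,\{t\}(1-\{t\})\frac{\rho^{\fl t}}{p(t)},\qquad\text{where }\eta=\sum_i\uu_i\E\big[(L^{(i,j)}-\rho\uu_j)^2\big].$$

\begin{proposition}\label{prop:sample}
We have $R_n=O_\Prob(\sqrt n)$. Moreover, almost surely on $\Surv$ and locally uniformly in $z\in\R$,
$$\E\big[e^{\ii zR_n/\sqrt n}\,\big|\,\cL\big]-e^{-z^2\psi_0(t_n)/2}\to0.$$
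\end{proposition}
\begin{proof}
By \eqref{eq:KS} we have $Z_{K,i}\sim\uu_iN$, $C_i(K+1)=O(N)$ and $Z_{K+1,j}/N\to\rho\uu_j$. Consider the numbers $(L_r^{(i,j)})^2$ with $C_i(K)<r\le C_i(K+1)$. By the strong law of large numbers their sum is $\uu_iN\,\E[(L^{(i,j)})^2]+o(N)$ and their maximum is $o(N)$. Since $\sum_i\uu_i\E L^{(i,j)}=\rho\uu_j$, it follows that
$$\frac1N\sum_by_b^2\to\eta\qquad\text{and}\qquad\max_b|y_b|=o(\sqrt N).$$
Now apply Lemma \ref{lem:hajek} conditionally on $\cL$. Both claims follow because $N/n\sim\rho^K/p(\tau_n)\le\rho-1$ and $\psi_0(\tau_n)-\psi_0(t_n)\to0$.
\end{proof}

\section{Proof of the main result}\label{sec:main}

It remains to understand the first term in \eqref{eq:split}. We proceed as follows.
\begin{itemize}\setlength\itemsep{0em}
\item We write it as a leading term plus a series in the differences $\Delta_k$, see \eqref{eq:decomp}.
\item Lemma \ref{lem:clt} is a central limit theorem for such series, and Lemma \ref{lem:window} allows us to perturb the time.
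\item Lemmas \ref{lem:var} and \ref{lem:pos} compute the variance and find its zeros.
\item Proposition \ref{prop:cf} puts the pieces together, and the theorems are read off from it.
\end{itemize}

\subsection{Leading terms}

By \eqref{eq:Delta} the sum $\sum_k\alpha^{-k}\|\Delta_k\|$ is almost surely finite, which makes all series and integrals in this subsection absolutely convergent. Define
$$W^{(1)}=\sum_{k\ge0}A^{-k}\pi^{(1)}\Delta_k=\lim_{k\to\infty}A^{-k}\pi^{(1)}Z_k,\qquad V=W^{(1)}+\pi^{(2)}Z_0,\qquad F(t)=p_A(t)V.$$
Then $\pi_\rho V=W\uu$ by \eqref{eq:KS}. Let $G_r=A^r(I-\pi^{(1)})$ for $r\ge0$ and $G_r=-A^r\pi^{(1)}$ for $r<0$. The first identity in \eqref{eq:Delta} becomes
\begin{equation}\label{eq:Z}
Z_r=A^rW^{(1)}+\sum_{k\ge0}G_{r-k}\Delta_k,\qquad r\in\Z.
\end{equation}
The function $H(t)=\int_{-\infty}^tG_{\fl s}\,ds$ satisfies
\begin{equation}\label{eq:H}
H(t)=O(\alpha^t)\ \text{ for }t\le0,\qquad H(t)=p_A(t)\pi^{(2)}+O(\beta^t)\ \text{ for }t\ge0.
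\end{equation}
We integrate \eqref{eq:Z} and use \eqref{eq:H} for the term $k=0$. For $t\ge0$ this gives, with a deterministic error,
\begin{equation}\label{eq:C}
C(t)=F(t)+\sum_{k\ge1}H(t-k)\Delta_k+O(\beta^t).
\end{equation}
Now set
$$g(t)=\big(\ee_j^\top H(t+1)-\rho\uu_j\one H(t)\big)\Pi\qquad\text{and}\qquad M(t)=\sum_{k\ge1}g(t-k)\Delta_k.$$
Insert \eqref{eq:C} into \eqref{eq:split} and into $n=\one C(\tau_n)$. Since $F(t+1)=AF(t)$, we obtain
\begin{equation}\label{eq:decomp}
B_j(n)-\rho\uu_jn=\ww F(\tau_n)+M(\tau_n)+R_n+o(\sqrt n)\qquad\text{almost surely on }\Surv.
\end{equation}

\subsection{Limit theorem for the martingale part}

For $k\ge1$ write $\zeta_k=\rho^{-(k-1)/2}\Delta_k$.

\begin{lemma}\label{lem:clt}
Let $m=m(n)\to\infty$. Let the random variables $\xi_n\in[0,1]$ and the real row vectors $a_{n,k}$, $k>m$, be $\cA_m$-measurable, with $\sum_{k>m}\|a_{n,k}\|^2$ bounded in probability. Then
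$$\E\Big[\xi_n\exp\Big(\ii\sum_{k>m}a_{n,k}\zeta_k\Big)\Big]-\E\Big[\xi_n\exp\Big(-\frac{W_m}2\sum_{k>m}\|a_{n,k}\|_\Sigma^2\Big)\Big]\to0.$$
\end{lemma}
\begin{proof}
We drop the index $n$. After setting $\xi$ and all $a_k$ to zero on an $\cA_m$-measurable event of small probability, we may assume that $\sum_k\|a_k\|^2\le c$ for a constant $c$. Then $\sum_ka_k\zeta_k$ converges, being a martingale bounded in $L^2$. Put $q_k=\frac12W_m\|a_k\|_\Sigma^2$.

The characteristic function of $(L-A)\ee_i$ satisfies $\chi_i(a)=e^{-a\Sigma_ia^\top/2}+o(\|a\|^2)$ as $a\to0$, and
$$\E\big[e^{\ii a_k\zeta_k}\,\big|\,\cA_{k-1}\big]=\prod_i\chi_i\big(\rho^{-(k-1)/2}a_k\big)^{Z_{k-1,i}}.$$
Replace the $\one Z_{k-1}$ factors one at a time by their Gaussian approximations. All of them lie in the unit disc, so the errors at most add up. Using also $|e^{-x}-e^{-y}|\le|x-y|$ for $x,y\ge0$, we get
$$\Big|\E\big[e^{\ii a_k\zeta_k}\,\big|\,\cA_{k-1}\big]-e^{-q_k}\Big|\le\|a_k\|^2\delta_m,\qquad
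\delta_m=\varepsilon_m\sup_rW_r+\sum_i\|\Sigma_i\|\sup_{r\ge m}\big|\rho^{-r}Z_{r,i}-W_m\uu_i\big|,$$
with constants $\varepsilon_m\to0$. By \eqref{eq:KS}, \eqref{eq:Delta} and dominated convergence, $\E\delta_m\to0$. For $r\ge m$ let
$$P_r=\E\Big[\xi\exp\Big(\ii\sum_{m<k\le r}a_k\zeta_k-\sum_{k>r}q_k\Big)\Big].$$
The $q_k$ are $\cA_m$-measurable, so conditioning on $\cA_{r-1}$ gives $|P_r-P_{r-1}|\le\E[\|a_r\|^2\delta_m]$ for $r>m$. Summing over $r$ yields $|\lim_rP_r-P_m|\le c\,\E\delta_m\to0$.
\end{proof}

The next observation takes the place of a tightness proof. It needs no independence between the process and the times.

\begin{lemma}\label{lem:window}
Let the process $Y$ be affine on each interval $[k,k+1]$, $k\in\Z$, with $\E\|Y(k)\|=O(k^c\rho^{k/2})$ as $k\to\infty$. If $x_n-t_n\to0$ and $x_n'-t_n\to0$ almost surely on $\Surv$, then
$$Y(x_n)=O_\Prob\big(\sqrt n\,(\log n)^c\big)\qquad\text{and}\qquad Y(x_n)-Y(x_n')=o_\Prob\big(\sqrt n\,(\log n)^c\big).$$
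\end{lemma}
\begin{proof}
Fix $d>1$. On the interval $[\log_\rho n-d,\log_\rho n+d]$, both the supremum of $\|Y\|$ and the Lipschitz constant of $Y$ are at most $\sum_{|k-\log_\rho n|\le d+1}\|Y(k)\|$. This sum has expectation $O(\sqrt n\,(\log n)^c)$. On the event $\{|X|<d-1\}$ both times eventually lie in the interval, and the $\ProbS$-probability of this event tends to $1$ as $d\to\infty$.
\end{proof}

\subsection{Properties of the limiting variance}

Let $\ell\ge0$ be the largest integer for which the set
$$\Lambda=\big\{\lambda\in\sigma_A^2:\ \|\ww N_\lambda^\ell\pi_\lambda\|_\Sigma>0\big\}$$
is nonempty. If there is no such integer, put $\ell=-\frac12$ and $\Lambda=\emptyset$. Define
\begin{equation}\label{eq:psi1}
\psi_1(t)=\frac1{p(t)}\times
\begin{cases}
\displaystyle\sum_{k\in\Z}\rho^{k-1}\|g(t-k)\|_\Sigma^2,&\text{if }\ell=-\frac12,\\[3ex]
\displaystyle\sum_{\lambda\in\Lambda}\frac{\|\ww N_\lambda^\ell\pi_\lambda\|_\Sigma^2}{(2\ell+1)(\ell!)^2\rho^{\ell+1}}\,|p_\lambda(t)|^2,&\text{if }\ell\ge0.
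\end{cases}
\end{equation}
Let $\psi=\psi_0+\psi_1$ if $\ell=-\frac12$, and $\psi=\psi_1$ otherwise. The function in our theorems is
$$\Psi(x)=\sqrt{\psi(h(x))},\qquad\text{so that }\Psi(T_n)^2=\psi(t_n).$$

\begin{lemma}\label{lem:var}
The functions $\psi_1$ and $\Psi$ are continuous and $1$-periodic. As $t\to\infty$, we have $g(t)=O(t^\ell\rho^{t/2})$ and
$$Q(t):=\sum_{k\ge1}\rho^{k-1}\|g(t-k)\|_\Sigma^2=t^{2\ell+1}p(t)\big(\psi_1(t)+o(1)\big).$$
\end{lemma}
\begin{proof}
By \eqref{eq:H}, $g(t)=O(\alpha^t)$ for $t\le0$, and $g(t)=\sum_{\lambda\in\sigma_A^2}\ww p_A(t)\pi_\lambda\Pi+O(\beta^t)$ for $t\ge0$. For an integer $r\ge0$ and $\theta\in[0,1)$ we have
$$p_A(r+\theta)\pi_\lambda=\Big(\theta I+\big((\lambda-1)I+N_\lambda\big)^{-1}\Big)\sum_{l\ge0}\binom rl\lambda^{r-l}N_\lambda^l\pi_\lambda.$$
We expand this in powers of $N_\lambda$ and use that $\ww N_\lambda^l\pi_\lambda\Pi=0$ for $l>\ell$.

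If $\ell=-\frac12$, all terms vanish and $g(t)=O(\beta^t)$ for $t\ge0$. Hence the series in \eqref{eq:psi1} converges locally uniformly, and its terms with $k\le0$ add up to $O(\beta^{2t})=o(p(t))$.

If $\ell\ge0$, we get, uniformly in $\theta$,
$$g(r+\theta)=\frac{r^\ell}{\ell!}\sum_{\lambda\in\Lambda}\lambda^{r-\ell}p_\lambda(\theta)\,\ww N_\lambda^\ell\pi_\lambda\Pi+o(r^\ell\rho^{r/2}).$$
Insert this into $Q(K+\theta)=\rho^{K-1}\sum_{r<K}\rho^{-r}\|g(r+\theta)\|_\Sigma^2$, where $K$ is an integer and the terms with $r\le0$ contribute $O(1)$ to the sum. For $\lambda,\mu\in\Lambda$ the number $\lambda\bar\mu/\rho$ has modulus one. Thus $\sum_{0<r<K}r^{2\ell}(\lambda\bar\mu/\rho)^r$ is asymptotic to $K^{2\ell+1}/(2\ell+1)$ if $\lambda=\mu$, and is $O(K^{2\ell})$ otherwise, by summation by parts. Since $\rho^K|p_\lambda(\theta)|^2=|p_\lambda(K+\theta)|^2$, the formula for $Q$ follows.

In both cases the sum in \eqref{eq:psi1} is continuous and, like $p$, is multiplied by $\rho$ when $t$ increases by $1$. This proves the first assertion.
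\end{proof}

The non-degeneracy condition of \cite[Theorem 4.9]{KSH} is that $\|\ww N_\lambda^l\pi_\lambda\|_\Sigma>0$ for some $\lambda\in\sigma_A$ and $l\ge0$. Equivalently,
\begin{equation}\label{eq:ND}
\ww A^r\Pi\ne0\qquad\text{for some }r\ge0.
\end{equation}

\begin{lemma}\label{lem:pos}
Assume \eqref{eq:ND}. If $\Lambda=\{-\sqrt\rho\}$, the zero set of $\Psi$ is $\frac12+\Z$. Otherwise $\Psi$ is positive.
\end{lemma}
\begin{proof}
We have $p_\lambda(t)=0$ if and only if $\{t\}=1/(1-\lambda)$. For $|\lambda|=\sqrt\rho$ this means $\lambda=-\sqrt\rho$ and $\{t\}=1/(1+\sqrt\rho)=h(\frac12)$. This settles the case $\ell\ge0$.

Let $\ell=-\frac12$. Since $\ww\ne0$, we have $\eta\ge\sum_i\uu_i(\ww\ee_i)^2>0$, so $\psi_0$ is positive outside $\Z$. Suppose that $\psi_1(0)=0$. Then $g$ vanishes on $\Z$. For $r\ne-1$ we have $G_{r+1}=AG_r$, and hence $\ww G_r\Pi=g(r+1)-g(r)=0$. That is,
$$\ww A^r(I-\pi^{(1)})\Pi=0\ \text{ for }r\ge0\qquad\text{and}\qquad\ww A^r\pi^{(1)}\Pi=0\ \text{ for }r\le-2.$$
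By the Cayley-Hamilton theorem and induction, the second identity extends to all $r\in\Z$. Adding the two identities contradicts \eqref{eq:ND}.
\end{proof}

\subsection{Limit theorems for \texorpdfstring{$B_j$}{Bj}}

Put
$$b_n=\sqrt n\,(\log_\rho n)^{\ell+\frac12}\qquad\text{and}\qquad D_n=B_j(n)-\rho\uu_jn-\ww F(\tau_n).$$
The $\Delta_k$ are orthogonal and $g=g\Pi$, so \eqref{eq:Delta} and Lemma \ref{lem:var} give $\E[M(t)^2]=O(Q(t))=O(t^{2\ell+1}\rho^t)$. Hence Lemma \ref{lem:window} applies to $M$ with $c=\ell+\frac12$. In particular $D_n=O_\Prob(b_n)$, by \eqref{eq:decomp} and Proposition \ref{prop:sample}.

\begin{proposition}\label{prop:cf}
For every continuous $1$-periodic function $\varphi:\R\to\R$,
$$\ES\big[e^{\ii\varphi(t_n)D_n/b_n}\big]-\ES\big[e^{-\varphi(t_n)^2\psi(t_n)/2}\big]\to0.$$
\end{proposition}
\begin{proof}
Let $m=\lceil\log\log n\rceil$. On $\{Z_m\ne0\}$ define the $\cA_m$-measurable time $\hat t_n$ by $W_mp(\hat t_n)=n$, and set
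$$a_{n,k}=\frac{\varphi(\hat t_n)}{b_n}\,\rho^{(k-1)/2}g(\hat t_n-k),\qquad\xi_n=\exp\Big(-\tfrac12\varphi(\hat t_n)^2(\psi-\psi_1)(\hat t_n)\Big).$$
On $\{Z_m=0\}$ let $a_{n,k}$ and $\xi_n$ be zero, so that outside $\Surv$ they vanish for large $n$. On $\Surv$ we have $\hat t_n-t_n\to0$ by \eqref{eq:loc}. Since $W_m\rho^mp(\hat t_n-m)=n$ and $\hat t_n-m\sim\log_\rho n$, Lemma \ref{lem:var} shows that, almost surely on $\Surv$,
\begin{equation}\label{eq:cond-var}
W_m\sum_{k>m}\|a_{n,k}\|_\Sigma^2=\frac{\varphi(\hat t_n)^2}{b_n^2}\,W_m\rho^mQ(\hat t_n-m)=\varphi(t_n)^2\psi_1(t_n)+o(1).
\end{equation}
As $a_{n,k}=a_{n,k}\Pi$, and $W_m\to W>0$ on $\Surv$, the assumptions of Lemma \ref{lem:clt} are satisfied.

Lemma \ref{lem:window} gives $\varphi(t_n)M(\tau_n)=\varphi(\hat t_n)M(\hat t_n)+o_\Prob(b_n)$. By the bound on $g$ in Lemma \ref{lem:var}, the first $m$ terms of $M(\hat t_n)$ add up to
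$$O\big(\sqrt n\,(\log n)^\ell\big)\sum_{k=1}^m\rho^{-k/2}\|\Delta_k\|=O_\Prob\big(mb_n/\sqrt{\log n}\big)=o_\Prob(b_n).$$
Thus, with $Y_n=\sum_{k>m}a_{n,k}\zeta_k$, equation \eqref{eq:decomp} becomes
$$\varphi(t_n)D_n/b_n=Y_n+\varphi(t_n)R_n/b_n+o_\Prob(1).$$
The event $\Surv$ and the variables $t_n$ and $Y_n$ are $\cL$-measurable. We condition on $\cL$ and use Proposition \ref{prop:sample} with $z=\varphi(t_n)\sqrt n/b_n$, which equals $\varphi(t_n)$ if $\ell=-\frac12$ and tends to $0$ otherwise. In both cases $\E[e^{\ii zR_n/\sqrt n}\mid\cL]=\xi_n+o(1)$ on $\Surv$. By bounded convergence, and then by Lemma \ref{lem:clt} and \eqref{eq:cond-var},
$$\E\big[e^{\ii\varphi(t_n)D_n/b_n};\Surv\big]=\E\big[\xi_ne^{\ii Y_n}\big]+o(1)=\E\big[e^{-\varphi(t_n)^2\psi(t_n)/2};\Surv\big]+o(1).$$
It remains to divide by $\Prob(\Surv)$.
\end{proof}

We can now state the general theorem, in which no eigenvalue is assumed to be simple. In the notation of \cite{KSH} we have $\one F=\mathcal F^{\mathsf t}$ and $\ee_j^\top AF=\mathcal F^j$, so the centering below is their $\mathcal F^j(\mathcal F^{\mathsf{inv}}(n))$.

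\begin{theorem}\label{thm:general}
Assume (GW1)-(GW3) and \eqref{eq:ND}. Almost surely on $\Surv$, the equation $\one F(s_n)=n$ has a unique solution $s_n$ for large $n$. If $\Lambda\ne\{-\sqrt\rho\}$, then $\Psi$ is continuous, positive and $1$-periodic, and under $\ProbS$
\begin{equation}\label{eq:general}
\frac{B_j(n)-\ee_j^\top AF(s_n)}{\sqrt n\,(\log_\rho n)^{\ell+\frac12}\,\Psi(T_n)}\distto\cN(0,1).
\end{equation}
If $\Lambda=\{-\sqrt\rho\}$, then \eqref{eq:general} holds along every sequence of $n$ on which $1/\Psi(T_n)=O_\Prob(1)$. This includes the full sequence if $W$ has no atom in $(0,\infty)$. In all cases the numerator in \eqref{eq:general} equals $D_n+o_\Prob(\sqrt n)$.
\end{theorem}
\begin{proof}
We begin with the last assertion. Fix $\kappa$ with $\max(\gamma,1)<\kappa<\rho$. Then $A^kV=\rho^kW\uu+O(\kappa^k)$. So on $\Surv$ the slope of $\one F$ at $t$ is asymptotic to $W\rho^{\fl t}$, while the slope of $\ww F$ is $O(\kappa^t)$. Hence $s_n$ is well defined for large $n$, and $s_n-t_n\to0$ by \eqref{eq:loc}. The numerator in \eqref{eq:general} minus $D_n$ is
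$$\ww F(\tau_n)-\ww F(s_n)=O\big((\kappa/\rho)^{t_n}\big)\big|\one F(s_n)-\one F(\tau_n)\big|=O\big(n^{\log_\rho\kappa-1}\big)\big|\one(C-F)(\tau_n)\big|.$$
By \eqref{eq:Delta}, \eqref{eq:H} and \eqref{eq:C} we have $\E\|(C-F)(k)\|=O(k^J\rho^{k/2})$. Lemma \ref{lem:window} now shows that the right hand side is $o_\Prob(\sqrt n)$.

It therefore suffices to consider $D_n/(b_n\Psi(T_n))$. If $\Lambda\ne\{-\sqrt\rho\}$, then $\psi>0$ by Lemma \ref{lem:pos}, and Proposition \ref{prop:cf} with $\varphi=z/\sqrt\psi$ says that the characteristic function at $z$ tends to $e^{-z^2/2}$. In the remaining case take $\varphi=z/\max(\sqrt\psi,\varepsilon)$. This gives the same conclusion up to an error of at most $3\,\ProbS(\Psi(T_n)<\varepsilon)$, and we let $\varepsilon\to0$. If $W$ has no positive atom, then $X$ modulo $1$ has no atom, so short arcs of $\R/\Z$ have uniformly small probability. By Lemma \ref{lem:pos}, $\sup_n\ProbS(\Psi(T_n)<\varepsilon)$ then tends to $0$ with $\varepsilon$.
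\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Recall that $B_j(n)-\rho\uu_jn=\ww F(\tau_n)+D_n$. If $\gamma<\sqrt\rho$, then $V=W\uu$ and $\ww F=0$. If $\gamma\ge\sqrt\rho$, then $\ww\pi_\rho=0$ and the simplicity of the eigenvalues in $\Gamma$ give
\begin{equation}\label{eq:wF}
\ww F(t)=\sum_{\lambda\in\Gamma}p_\lambda(t)\,\ww\pi_\lambda V+o(\gamma^t).
\end{equation}

\textit{i)} Here $D_n=O_\Prob(b_n)=o_\Prob(n^{\log_\rho\gamma})$. For $\lambda\in\Gamma$ the slope of $p_\lambda$ is $O(\gamma^t)$, so $p_\lambda(\tau_n)=p_\lambda(t_n)+o(n^{\log_\rho\gamma})$. The function $f_\lambda(x)=\lambda^{-x}p_\lambda(h(x))$ is continuous and $1$-periodic, and $p_\lambda(t_n)=n^{\log_\rho\lambda}\lambda^{-X}f_\lambda(T_n)$. The claim follows from \eqref{eq:wF} with $X_\lambda=\lambda^{-X}\ww\pi_\lambda V$.

\textit{ii)} Here \eqref{eq:ND} holds, $\ell=0$, and $\Lambda$ is the set of active eigenvalues in $\sigma_A^2$. By \eqref{eq:wF}, $\ww F(\tau_n)=O(\sqrt n)=o(b_n)$. Now apply Theorem \ref{thm:general} and Lemma \ref{lem:pos}. The negative statement follows from Proposition \ref{prop:sharp}.

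\textit{iii)} Here \eqref{eq:ND} holds, $\ell=-\frac12$ and $\ww F=0$, so this is a special case of Theorem \ref{thm:general}.
\end{proof}

\appendix
\section{The exceptional case}\label{app:A}

The case $\Lambda=\{-\sqrt\rho\}$ does occur. Let $J=2$ and $j=1$. Suppose that each drawn ball adds four balls, each of which independently has the color of the drawn ball with probability $\frac14$. Then
$$A=\begin{pmatrix}1&3\\3&1\end{pmatrix},\qquad\rho=4,\qquad\ww=(-1,1).$$
The second eigenvalue $\lambda=-2$ has $\uu^\lambda=(1,-1)^\top$ and $\vv^\lambda=\frac12(1,-1)$, and it is active. So all hypotheses of \cite[Theorem 1.2 ii)]{KSH} hold. However, $W=1$ and $T_n=\log_4(3n)$, so $\{T_n\}\to\frac12$ along $n=\fl{\frac23\cdot4^k}$. By Proposition \ref{prop:cf} with constant $\varphi$, the ratio $(B_1(n)-2n)/\sqrt{n\log_4n}$ tends to $0$ in probability along this sequence. This rules out \eqref{eq:critical} with any $\Psi$ that is bounded away from zero. The failure is not special to this example.

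\begin{proposition}\label{prop:sharp}
Let $\Lambda=\{-\sqrt\rho\}$. There are no continuous $1$-periodic function $\widetilde\Psi:\R\to(0,\infty)$ and random variable $\widetilde X$ such that $D_n/\big(b_n\widetilde\Psi(\log_\rho n-\widetilde X)\big)\distto\cN(0,1)$ under $\ProbS$.
\end{proposition}
\begin{proof}
Suppose that they exist, and let $c=\min\widetilde\Psi>0$. Let $\cN$ be standard normal and independent of the urn process. Then
$$\limsup_{n\to\infty}\ProbS\big(|D_n|<c\varepsilon b_n\big)\le\Prob(|\cN|\le\varepsilon)\le\varepsilon\qquad\text{for all }\varepsilon>0.$$
For $x\in[0,1]$ choose a sequence of $n$ with $\{\log_\rho n\}\to x$. Along it, Proposition \ref{prop:cf} with constant $\varphi$ gives $D_n/b_n\distto\Psi(x-X)\cN$. Hence $\ProbS(\Psi(x-X)|\cN|<c\varepsilon)\le\varepsilon$. We integrate over $x$ and use periodicity to get
$$\int_0^1\frac1\varepsilon\,\Prob\big(\Psi(x)|\cN|<c\varepsilon\big)\,dx\le1.$$
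As $\varepsilon\to0$, Fatou's lemma yields $\int_0^1dx/\Psi(x)<\infty$. This is impossible, since by \eqref{eq:psi1} the function $\Psi$ is a constant multiple of $|p_{-\sqrt\rho}\circ h|/\sqrt{p\circ h}$, and so $\Psi(x)=O(|x-\frac12|)$ on $[0,1]$.
\end{proof}

\section{Sampling without replacement}\label{app:B}

For completeness we include H\'ajek's argument \cite{Hajek}. All quantities in the lemma depend on an index $n\to\infty$.

\begin{lemma}\label{lem:hajek}
Let $y_1,\dots,y_N$ be real numbers with sum zero, and let $R$ be their sum over a uniformly chosen set of $\theta N$ indices. Suppose that $N\to\infty$, that $s^2=N^{-1}\sum_by_b^2$ stays bounded, and that $\max_b|y_b|=o(\sqrt N)$. Then $\E[R^2]\le Ns^2$ and, locally uniformly in $z\in\R$,
$$\E\big[e^{\ii zR/\sqrt N}\big]-e^{-z^2s^2\theta(1-\theta)/2}\to0.$$
\end{lemma}
\begin{proof}
Two different draws have covariance $-s^2/(N-1)\le0$. So the sum over a uniform sample of size $d$ has second moment at most $ds^2$, which gives the first claim.

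Take independent uniform marks $U_1,\dots,U_N$ in $[0,1]$, and let the sample consist of the $\theta N$ indices with the smallest marks. Let $I_b$ be the indicator of $\{U_b\le\theta\}$, and put
$$\nu=\sum_bI_b,\qquad R'=\sum_by_bI_b=\sum_by_b(I_b-\theta).$$
The ranking of the marks is independent of $\nu$. Given $\nu$, the difference $R-R'$ is therefore, up to sign, the sum over a uniform sample of size $|\nu-\theta N|$. Hence
$$\E\big[(R-R')^2\big]\le s^2\,\E|\nu-\theta N|\le s^2\sqrt N=o(N).$$
Finally, $R'/\sqrt N$ has variance $s^2\theta(1-\theta)$ and is a sum of independent centered terms that are uniformly $o(1)$. Along any subsequence on which this variance converges, Lindeberg's theorem gives convergence to the corresponding normal law (a zero limit is trivial). Since convergence in distribution implies locally uniform convergence of characteristic functions, the lemma follows.
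\end{proof}

\end{document}
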